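\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Closed real hypersurfaces are not conformally flat]{Closed real hypersurfaces in complex projective and hyperbolic planes are not conformally flat}
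\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no closed real hypersurface immersed in a K\"ahler surface of nonzero constant holomorphic curvature is conformally flat or has harmonic curvature. No assumption is made on the structure vector field.

The reason is that the inner product of the Cotton tensor and the shape operator has the same positive mean value on all closed hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sect:intro}

Conformally flat hypersurfaces are a classical subject of Differential Geometry. In a real space form, a hypersurface of dimension $m\geq 4$ is conformally flat exactly when it has, at each point, a principal curvature of multiplicity at least $m-1$. Dimension three is exceptional: Cartan~\cite{Ca17} found that there are further examples, whose three principal curvatures are distinct. Here and below, conformal flatness is understood in the local sense.

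The situation changes when the ambient space is a complex projective space $\C P^n$ or a complex hyperbolic space $\C H^n$. Ki, Nakagawa and Suh~\cite{KNS90} proved that, for $n\geq 3$, no real hypersurface of these spaces has harmonic Weyl tensor. In particular, none is conformally flat, and none has harmonic curvature, that is, a divergence-free curvature tensor. As with many results collected in the survey~\cite{NR97}, the case $n=2$ requires other methods. The Weyl tensor then vanishes identically, and one is left with the following question:

\begin{quote}
\emph{Can a real hypersurface of $\C P^2$ or $\C H^2$ be conformally flat, or have harmonic curvature?}
\end{quote}

Partial answers were given by Cho~\cite{Ch16} and Kon~\cite{Ko17}. Wang~\cite{Wa18} extended them by excluding the conformally flat hypersurfaces whose structure vector field is an eigenvector of the Ricci operator. All the earlier answers that we know of impose a pointwise condition of this kind.

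In this article we answer the question for closed hypersurfaces, that is, compact ones without boundary, with no additional condition. We also obtain restrictions in the noncompact case, but we do not settle the purely local question; see Remark~\ref{rem:open}.

Let $\bar{M}$ be a K\"ahler surface with complex structure $J$ and constant holomorphic curvature $c\neq 0$. It need not be complete or simply connected, so quotients of $\C H^2$ are allowed. Let $M$ be a smooth, connected, immersed real hypersurface of $\bar{M}$. A local unit normal field $\xi$ determines the shape operator $S$, the \emph{structure vector field} $W=-J\xi$, and an orientation of $M$. A point where $W$ is an eigenvector of $S$ is called a \emph{Hopf point}. We write $C$ for the Cotton tensor of $M$, regarded as an endomorphism of $TM$ by means of the orientation; the normalization is fixed in Section~\ref{sect:setup}. The function $\langle C,S\rangle$ does not depend on the choice of $\xi$.

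Our result is the following.

\begin{maintheorem}
Let $M$ be a real hypersurface immersed in a K\"ahler surface of constant holomorphic curvature $c\neq 0$.
\begin{enumerate}[\rm (i)]
\item If $M$ is closed, then
\[
\int_M\langle C,S\rangle=\frac{c^2}{2}\,\vol(M).
\]
In particular, $M$ is not conformally flat and does not have harmonic curvature.

\item If $M$ is complete, conformally flat, and of bounded sectional curvature, then its intrinsic balls grow exponentially: for any $o\in M$,
\[
\liminf_{r\to\infty}\frac{1}{r}\log\vol B_r(o)>0.
\]

\item If $M$ is conformally flat, then on an open and dense subset it has three distinct principal curvatures and no Hopf points.
\end{enumerate}
\end{maintheorem}

Part (i) and the theorem of Ki, Nakagawa and Suh give a statement valid in all dimensions.

\begin{corollary}
For $n\geq 2$, no closed real hypersurface immersed in $\C P^n$ or $\C H^n$ is conformally flat or has harmonic curvature.
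\end{corollary}

Part (i) is also an obstruction to conformal immersions. Chern and Simons~\cite{CS74} showed that the round $\R P^3$ has no conformal immersion into $\R^4$. If the target is $\C P^2$ or a complex hyperbolic surface, then \emph{every} closed conformally flat $3$-manifold is excluded, including the round sphere.

\begin{remark}\label{rem:sharp}
Let $S_0$ be the trace-free part of $S$. Since $C$ is trace-free, part (i) and the Cauchy--Schwarz inequality give, for every closed hypersurface,
\[
\int_M |C|\,|S_0|\geq\frac{c^2}{2}\,\vol(M).
\]
This bound is sharp. We check in Section~\ref{sect:proof} that all geodesic spheres of $\C P^2$ and $\C H^2$ attain it.
\end{remark}

The Main Theorem is deduced from the pointwise identity
\[
\langle C,S\rangle=\frac{c^2}{2}-c\,\dv(\nabla_WW),
\]
which holds on every real hypersurface of $\bar{M}$. Although $C$ involves derivatives of $S$, the Codazzi equation removes all of them from $\langle C,S\rangle$. In a real space form nothing is left after this cancellation. In our setting a quadratic expression in $S$ remains, and it is a multiple of the one that appears when Yano's divergence formula~\cite{Ya52} is applied to $W$.

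Section~\ref{sect:setup} contains the notation and the structure equations. The identity above is proved in Section~\ref{sect:cotton}. In Section~\ref{sect:two} we treat hypersurfaces with two principal curvatures, and in Section~\ref{sect:proof} we prove the Main Theorem.


\section{Setup}\label{sect:setup}

We use the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and we mark ambient objects with a bar. Thus
\begin{equation}\label{eq:ambient}
\bar{R}(X,Y)Z=\frac{c}{4}\bigl(\langle Y,Z\rangle X-\langle X,Z\rangle Y
+\langle JY,Z\rangle JX-\langle JX,Z\rangle JY-2\langle JX,Y\rangle JZ\bigr).
\end{equation}
The shape operator is defined by $\bar{\nabla}_X\xi=-SX$, and we put $h=\tr S$. For $X$ tangent to $M$ we write
\[
\eta(X)=\langle X,W\rangle,\qquad JX=\varphi X+\eta(X)\xi.
\]
The endomorphism $\varphi$ of $TM$ is skew-symmetric, vanishes on $W$, and is a rotation by a right angle on $W^\perp$. We orient $M$ locally by declaring $(W,U,\varphi U)$ to be positive for any unit vector $U\perp W$. In terms of the resulting cross product,
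\[
\varphi X=W\times X.
\]
As $J$ is parallel, $\bar{\nabla}_XW=JSX$. Taking tangential parts, and then the trace, we obtain
\begin{equation}\label{eq:W}
\nabla_XW=\varphi SX=W\times SX,\qquad \dv W=\tr(\varphi S)=0.
\end{equation}
In particular, $\nabla_WW$ vanishes exactly at the Hopf points.

By~\eqref{eq:ambient}, the contracted Gauss equation and the Codazzi equation read
\begin{gather}
\Ric=\frac{c}{4}\,(5\id-3\,\eta\otimes W)+hS-S^2,\label{eq:Gauss}\\
(\nabla_XS)Y-(\nabla_YS)X
=\frac{c}{4}\bigl(\eta(X)\varphi Y-\eta(Y)\varphi X-2\langle\varphi X,Y\rangle W\bigr).\label{eq:Codazzi}
\end{gather}

Given a field $T$ of endomorphisms of $TM$, we define another one, $\curl T$, by
\[
(\curl T)(X\times Y)=(\nabla_XT)Y-(\nabla_YT)X.
\]
Evaluating~\eqref{eq:Codazzi} on the pairs $(U,\varphi U)$ and $(W,U)$, where $U\perp W$ is a unit vector, we can rewrite the Codazzi equation as
\begin{equation}\label{eq:curlS}
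\curl S=\frac{c}{4}\,(\id-3\,\eta\otimes W).
\end{equation}

The \emph{Cotton tensor} of $M$ is
\[
C=\curl\Bigl(\Ric-\frac{\scal}{4}\id\Bigr).
\]
It is symmetric and trace-free, and it vanishes identically if and only if $M$ is conformally flat. By the second Bianchi identity, $M$ has harmonic curvature if and only if $\curl\Ric=0$, and in that case the scalar curvature is constant. Hence harmonic curvature implies $C=0$.

Endomorphisms are paired by $\langle T,T'\rangle=\sum_i\langle Te_i,T'e_i\rangle$, where $(e_i)$ is an orthonormal basis. Replacing $\xi$ by $-\xi$ changes the signs of $W$ and $S$. It also reverses the orientation, and so it changes the sign of $C$. Therefore $\langle C,S\rangle$ and $\nabla_WW$ are globally defined, even if $M$ is one-sided. Integrals are taken with respect to the Riemannian measure, for which the divergence theorem needs no orientation.


\section{The Cotton tensor and the shape operator}\label{sect:cotton}

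This section is devoted to the proof of the following identity.

\begin{proposition}\label{prop:identity}
On every real hypersurface of $\bar{M}$,
\[
\langle C,S\rangle=\frac{c^2}{2}-c\,\dv(\nabla_WW).
\]
\end{proposition}

Fix $p\in M$ and a positive orthonormal basis $(e_1,e_2,e_3)$ of $T_pM$ with $Se_i=\lambda_ie_i$. All the calculations below are tensorial and take place at $p$. The basis is never differentiated, so the multiplicities of the $\lambda_i$ play no role.

From now on $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$, and $\cyc$ is the sum over the three such permutations. Put $w_i=\langle W,e_i\rangle$, so that $w_1^2+w_2^2+w_3^2=1$. Then~\eqref{eq:W} becomes
\begin{equation}\label{eq:Wframe}
\nabla_{e_i}W=\lambda_i\,(w_ke_j-w_je_k).
\end{equation}
We will express both sides of the identity in terms of
\begin{equation}\label{eq:Q}
Q=\cyc\lambda_i\lambda_j\,(1-3w_k^2).
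\end{equation}

\begin{lemma}\label{lemma:cotton}
We have $\langle C,S\rangle=-c\,Q$.
\end{lemma}

\begin{proof}
Let $T$ be a field of symmetric endomorphisms, and set $t_i=\langle(\nabla_{e_i}T)e_j,e_k\rangle$. Since $e_k=e_i\times e_j$ and $\nabla_{e_j}T$ is symmetric,
\begin{equation}\label{eq:diagonal}
\langle(\curl T)e_k,e_k\rangle=t_i-t_j.
\end{equation}
We first apply this to $T=S$. With $a_i=\langle(\nabla_{e_i}S)e_j,e_k\rangle$, equation~\eqref{eq:curlS} gives
\begin{equation}\label{eq:a}
a_i-a_j=\frac{c}{4}\,(1-3w_k^2).
\end{equation}

Now let $T=\Ric-\frac{\scal}{4}\id$, and compute $t_i$ from~\eqref{eq:Gauss}. Multiples of the identity do not contribute, because $\langle e_j,e_k\rangle=0$. Neither does the derivative of $h$, because $\langle Se_j,e_k\rangle=0$. For the remaining terms we have
\[
\bigl\langle\bigl(\nabla_{e_i}(hS-S^2)\bigr)e_j,e_k\bigr\rangle=(h-\lambda_j-\lambda_k)\,a_i=\lambda_ia_i
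\]
and, by~\eqref{eq:Wframe},
\[
\bigl\langle\bigl(\nabla_{e_i}(\eta\otimes W)\bigr)e_j,e_k\bigr\rangle
=\langle\nabla_{e_i}W,e_j\rangle w_k+w_j\langle\nabla_{e_i}W,e_k\rangle
=\lambda_i\,(w_k^2-w_j^2).
\]
Consequently,
\[
t_i=\lambda_ib_i,\qquad\text{where}\quad b_i=a_i-\frac{3c}{4}\,(w_k^2-w_j^2).
\]
By~\eqref{eq:a}, the differences of the $b_i$ contain no derivatives:
\[
b_i-b_j=\frac{c}{4}\,(1-3w_k^2)+\frac{3c}{4}\,(w_i^2+w_j^2-2w_k^2)=c\,(1-3w_k^2).
\]
Finally, we use~\eqref{eq:diagonal} and collect the coefficient of each product $\lambda_i\lambda_j$:
\[
\langle C,S\rangle=\cyc\lambda_k(\lambda_ib_i-\lambda_jb_j)
=\cyc\lambda_i\lambda_j\,(b_j-b_i)=-c\,Q.\qedhere
\]
\end{proof}

The next lemma is Yano's formula~\cite{Ya52} for the structure vector field, a standard tool for real hypersurfaces. We include the calculation, since the exact coefficients matter.

\begin{lemma}\label{lemma:divergence}
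We have $\dv(\nabla_WW)=\frac{c}{2}+Q$.
\end{lemma}

\begin{proof}
Let $L$ be the endomorphism $LX=\nabla_XW$. The definition of the curvature tensor gives
\[
R(X,W)W=\nabla_X(\nabla_WW)-L^2X-(\nabla_WL)X.
\]
We take the trace in $X$. As $\tr L=0$ on $M$ by~\eqref{eq:W}, we get
\[
\dv(\nabla_WW)=\langle\Ric W,W\rangle+\tr L^2.
\]
Equation~\eqref{eq:Gauss} yields
\[
\langle\Ric W,W\rangle=\frac{c}{2}+\cyc\lambda_k(\lambda_i+\lambda_j)\,w_k^2
=\frac{c}{2}+\cyc\lambda_i\lambda_j\,(1-w_k^2).
\]
By~\eqref{eq:Wframe}, the diagonal entries of $L$ vanish, while $\langle Le_i,e_j\rangle=\lambda_iw_k$ and $\langle Le_j,e_i\rangle=-\lambda_jw_k$. Hence
\[
\tr L^2=-2\cyc\lambda_i\lambda_j\,w_k^2.
\]
The sum of the last two expressions is $\frac{c}{2}+Q$.
\end{proof}

Proposition~\ref{prop:identity} follows by eliminating $Q$ from Lemmas~\ref{lemma:cotton} and~\ref{lemma:divergence}. Since $c\neq 0$, these lemmas also show that every conformally flat real hypersurface satisfies
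\begin{equation}\label{eq:flat}
Q=0,\qquad \dv(\nabla_WW)=\frac{c}{2}.
\end{equation}


\section{Hypersurfaces with two principal curvatures}\label{sect:two}

In a real space form, a hypersurface of dimension three with a double principal curvature is always conformally flat. The non-Hopf hypersurfaces of $\C P^2$ and $\C H^2$ with two principal curvatures are therefore natural candidates for our question. They were classified by D\'iaz-Ramos, Dom\'inguez-V\'azquez and Vidal-Casti\~neira~\cite{DDV}, who showed that they are foliated by orbits of polar actions, and by Ivey and Ryan~\cite{IR}. We only need the following equations.

\begin{proposition}[{\cite[Proposition~4.1]{DDV}}]\label{prop:ODE}
Let $M$ be a real hypersurface of $\C P^2$ or $\C H^2$ without Hopf points and with exactly two principal curvatures $\alpha$ and $\beta$, of multiplicities one and two, respectively. Let $\theta\in(0,\pi/2)$ be the angle between $W$ and the eigenline of $\alpha$. Then there is locally a unit vector field $E$ on $M$ such that
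\begin{align*}
E\theta&=\beta+\frac{c\,(1-3\sin^2\theta)}{4(\alpha-\beta)},\\
E\alpha&=\Bigl(\frac{c}{4}\,(2-3\sin^2\theta)+\alpha(\alpha-\beta)\Bigr)\tan\theta,\\
E\beta&=-\frac{3c}{4}\sin\theta\cos\theta.
\end{align*}
\end{proposition}

This statement is local, so it also holds in $\bar{M}$.

\begin{proposition}\label{prop:two}
A real hypersurface of $\bar{M}$ without Hopf points and with exactly two principal curvatures is not conformally flat.
\end{proposition}

\begin{proof}
Suppose that it is. In~\eqref{eq:Q} take $\lambda_1=\alpha$ and $\lambda_2=\lambda_3=\beta$, so that $w_1^2=\cos^2\theta$. Then~\eqref{eq:flat} gives
\[
0=Q=\beta\,(\beta-\alpha)\,(1-3\cos^2\theta).
\]
The function $E\beta$ has no zeros, so $\beta\neq 0$ on a dense set. By continuity, $\cos^2\theta=1/3$ everywhere. The equations of Proposition~\ref{prop:ODE} now reduce to
\[
\beta(\alpha-\beta)=\frac{c}{4},\qquad
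E\alpha=\alpha(\alpha-\beta)\tan\theta,\qquad
E\beta=-\beta(\alpha-\beta)\tan\theta.
\]
Differentiating the first one along $E$ and substituting the other two, we obtain
\[
0=\beta\,E\alpha+(\alpha-2\beta)\,E\beta=2\beta^2(\alpha-\beta)\tan\theta.
\]
This is impossible, because $\beta(\alpha-\beta)=c/4\neq 0$ and $\tan\theta=\sqrt{2}$.
\end{proof}


\section{Proof of the Main Theorem}\label{sect:proof}

Assume first that $M$ is closed. We integrate the identity of Proposition~\ref{prop:identity} and apply the divergence theorem to the globally defined vector field $\nabla_WW$. This gives
\[
\int_M\langle C,S\rangle=\frac{c^2}{2}\,\vol(M)>0.
\]
Hence $C$ does not vanish identically. As explained in Section~\ref{sect:setup}, it follows that $M$ is not conformally flat and does not have harmonic curvature. This proves~(i).

Next, let $M$ be as in~(ii). By~(i), it is noncompact. For any smooth function $f$ on $M$, the vector field $(Wf)W$ is globally defined. Since $\dv W=0$, equation~\eqref{eq:flat} gives
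\[
\dv\bigl((Wf)W-f\,\nabla_WW\bigr)=W(Wf)-(\nabla_WW)f-\frac{c}{2}f=\Hess f(W,W)-\frac{c}{2}f.
\]
Therefore, if $f\geq 0$ has compact support,
\begin{equation}\label{eq:hessian}
\frac{|c|}{2}\int_Mf\leq\int_M|\Hess f|.
\end{equation}

We now use the following known fact~\cite{Ta10}. On a complete noncompact manifold of bounded sectional curvature, for any point $o$ there are a smooth function $\rho$ and a constant $\Lambda$ such that
\[
d(o,\cdot)\leq\rho\leq d(o,\cdot)+\Lambda,\qquad |\nabla\rho|\leq\Lambda,\qquad |\Hess\rho|\leq\Lambda.
\]
Fix a smooth function $\psi\colon\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Put
\[
f_t=\psi(\rho-t),\qquad v(t)=\vol\{\rho\leq t\}.
\]
The function $f_t$ has compact support. Its Hessian vanishes outside $\{t<\rho<t+1\}$, and is bounded in norm by a constant $\Lambda'>0$ that does not depend on $t$. Thus~\eqref{eq:hessian} yields $\frac{|c|}{2}v(t)\leq\Lambda'\bigl(v(t+1)-v(t)\bigr)$, that is,
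\[
v(t+1)\geq\Bigl(1+\frac{|c|}{2\Lambda'}\Bigr)v(t).
\]
The function $v$ is nondecreasing and is positive for large $t$, so it grows exponentially. As $\{\rho\leq t\}$ lies in the closed ball of radius $t$ about $o$, statement~(ii) follows.

Finally, let $M$ be any conformally flat real hypersurface. By~\eqref{eq:flat}, the vector field $\nabla_WW$ cannot vanish on a nonempty open set. Hence the set $M_1$ of points that are not Hopf is open and dense. The set $M_2$ of points with three distinct principal curvatures is open. If it were not dense, some nonempty open subset of $M_1$ would have at most two principal curvatures at each point. It would then have exactly two, since umbilical points are Hopf points, and this contradicts Proposition~\ref{prop:two}. So $M_1\cap M_2$ is open and dense. This proves~(iii) and completes the proof of the Main Theorem.

\medskip

It remains to check the equality case mentioned in Remark~\ref{rem:sharp}. The shape operator of a geodesic sphere in $\C P^2$ or $\C H^2$ has the form
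\[
S=\lambda\id-\frac{c}{4\lambda}\,\eta\otimes W
\]
for a constant $\lambda\neq 0$; see~\cite{NR97}. By~\eqref{eq:Gauss},
\[
\Ric=(c+2\lambda^2)\id-c\,\eta\otimes W=(c-2\lambda^2)\id+4\lambda S.
\]
The scalar curvature is constant, so $C=4\lambda\curl S$. Using~\eqref{eq:curlS} we find
\[
C=c\lambda\,(\id-3\,\eta\otimes W),\qquad S_0=\frac{c}{12\lambda}\,(\id-3\,\eta\otimes W).
\]
Since $|\id-3\,\eta\otimes W|^2=6$, we get $|C|\,|S_0|=c^2/2$ at every point.

\begin{remark}\label{rem:open}
The conditions~\eqref{eq:flat} give no contradiction on a small open set. We do not know whether $\C P^2$ or $\C H^2$ contains a noncompact conformally flat hypersurface, or a noncompact one with harmonic curvature. By the Main Theorem, such a hypersurface would have three distinct principal curvatures on a dense set. If it were complete, it would also have unbounded curvature or exponential volume growth.
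\end{remark}


\end{document}
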